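# The 2-Token Theorem over Infinite Alphabets: Recognising History-Deterministic Timed and Register Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

An automaton is history-deterministic if accepting runs can be built online, with no knowledge of the letters still to come. Lehtinen and Prakash (2025) proved that a finite parity automaton has this property exactly when Eve wins the 2-token game on it. Lehtinen, Prakash, and Skrzypczak (2026) then showed that the property is in NP, and hence NP-complete.

We extend the 2-token theorem to infinite automata. It holds for every countably branching parity automaton that is *oligomorphic*, meaning that for each $k$ there are finitely many $k$-tuples of states and letters up to symmetry. Neither hypothesis can be dropped. It follows that history-determinism is decidable, and EXPTIME-complete, for timed parity automata and for register parity automata over equality or a dense order. For timed automata, decidability was left open by Bose, Henzinger, Lehtinen, Schewe, and Totzke (2024), already for Büchi and coBüchi acceptance.

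The characterisation remains true if Adam must announce the priority with which his second token will accept. For finite $[0,d]$ automata, this lowers the exponential factor in the running time from the $8^d$ of Lehtinen and Prakash to $(2+\varepsilon)^d$. Our proof does not use the finite 2-token theorem, and so also gives a short proof of it.

## 1 Introduction

Specifications of non-terminating systems often refer to time or to data: a request must be granted within five seconds, or to the process that issued it. Timed automata [AD94] and register automata [KF94] are the standard models for such properties. In both, nondeterminism adds expressive power and makes language inclusion undecidable.

History-determinism [HP06] offers a compromise. An automaton is *history-deterministic* (HD) if one strategy, choosing transitions as the letters arrive, builds an accepting run on every word of the language. HD timed automata are more expressive than deterministic ones, and their inclusion and synthesis problems remain decidable [BHL+24]. To use these algorithms, one needs to know whether a given automaton is HD. The direct test starts by determinising the automaton, which is impossible in general for timed and register automata.

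Bagnol and Kuperberg [BK18] proposed a test that avoids determinisation. In each round of their *2-token game*, Adam plays a letter, Eve extends her run, and Adam extends two runs of his own. Eve must build an accepting run if Adam builds one. They showed in 2018 that Eve wins this game on a finite Büchi automaton exactly when it is HD. Boker, Kuperberg, Lehtinen, and Skrzypczak proved the same for coBüchi automata in 2020 [BKLS20].

In 2025, Lehtinen and Prakash [LP25] proved it for all finite parity automata. This is the *2-token theorem*. In 2026, Lehtinen, Prakash, and Skrzypczak [LPS26] improved the resulting PSPACE bound to NP, matching the lower bound of [Pra24].

Much less is known for infinite state spaces. Bose, Henzinger, Lehtinen, Schewe, and Totzke [BHL+24] used the 1-token game to decide history-determinism of timed safety and reachability automata, and left the Büchi and coBüchi cases open. One obstacle is that the 2-token theorem is false for infinite automata in general.

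---

**Example 1.** *Consider the following coBüchi automaton over $\{0,1\}$. Its states are the nonempty finite words, which we regard as predictions of the input. On the letter $a$, a state $av$ can move with priority 2 to $vbb'$, for any bits $b,b'$. Every state can also move, on any letter and with priority 1, to the state $0$ or $1$. A run is accepting if it sees priority 1 finitely often.*

*Every word is accepted, by predicting correctly from the second letter on. The automaton is not HD, since Adam can always contradict Eve's prediction.*

*However, Eve wins the 2-token game. She watches one of Adam's tokens, and changes to the other whenever the watched one sees priority 1. Suppose the watched token is at $bv$ and the letter is $a$. If her state is $av'$, where $v'$ is a prefix of $v$ and $|v'|+2\le |v|$, she moves with priority 2 to the prefix of $v$ of length $|v'|+2$. Otherwise she moves with priority 1 to the first letter of $v$, or to $0$ if $v$ is empty.*

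*If one of Adam's runs is accepting, she eventually keeps watching a token that sees only priority 2 and holds at least two letters. If she then sees priority 1, her state becomes a prefix of the watched state that is shorter by at least two. This stays true forever, and she never sees priority 1 again.*

---

Our main result is that symmetry excludes such examples. An automaton is *oligomorphic* if some group of its symmetries has finitely many orbits on $k$-tuples of states and letters, for every $k$. This is the usual setting for orbit-finite automata (see [BKL14]). It includes finite automata, register automata and, after an encoding, timed automata.

We also weaken Adam. In the 2-token game *with announced priority $c$*, his second run counts only if the least priority it sees infinitely often is exactly $c$.

**The Oligomorphic 2-Token Theorem.** *For every countably branching oligomorphic parity automaton $\mathcal A$, the following are equivalent.*

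1. *$\mathcal A$ is history-deterministic.*
2. *Eve wins the 2-token game on $\mathcal A$.*
3. *For every even $c$, Eve wins the 2-token game on $\mathcal A$ with announced priority $c$.*

*Deciding history-determinism is* **EXPTIME**-*complete for timed parity automata, and for register parity automata over $(\mathbb N,=)$ or $(\mathbb Q,<)$.*

For the trivial group, the equivalence of 1 and 2 is the theorem of [LP25]. As corollaries, we obtain an algorithm for good-enough realisability of timed and register specifications, and a better dependence on the number of priorities for finite automata.

## 2 Oligomorphic Automata and Token Games

**Parity automata.** An *$[i,j]$ automaton* $\mathcal A=(Q,\Sigma,\Delta)$ has a set $Q$ of states, an alphabet $\Sigma$, and transitions $q\xrightarrow{a:c}q'$ with $a\in\Sigma$ and a priority $c\in[i,j]=\{i,\dots,j\}$. We call such a transition a *$c$-transition*, and $q'$ an *$a$-successor* of $q$.

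The sets $Q$ and $\Sigma$ may have any cardinality. Except in Example 2, all automata are complete and *countably branching*: from each state and on each letter, the set of transitions is nonempty and at most countable.

An infinite run is *accepting* if the least priority it sees infinitely often is even. We write $L(q)$ for the set of words with an accepting run from $q$, and $(\mathcal A,q)$ for $q$ when the automaton needs to be named.

**History-determinism.** A *resolver* from $q$ assigns to each finite word a run from $q$ on it, so that extending the word extends the run. It *accepts* an infinite word if the limit run is accepting. The state $q$ is *HD* if some resolver from $q$ accepts all of $L(q)$. An automaton with a designated initial state is HD if that state is.

**Symmetry.** The automaton $\mathcal A$ is *oligomorphic* if a group $\Gamma$ acts on $Q$ and on $\Sigma$ so that:

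- $q\xrightarrow{a:c}q'$ implies $\gamma q\xrightarrow{\gamma a:c}\gamma q'$ for all $\gamma\in\Gamma$;
- $(Q\uplus\Sigma)^k$ has finitely many orbits for every $k$.

A union of orbits is called *invariant*. Thus $\Delta$ has finitely many orbits, and there are finitely many invariant binary relations on $Q$.

We will build new automata whose states and letters form invariant sets of pairs over $Q\uplus\Sigma$, with an extra sink fixed by $\Gamma$. If their transitions are invariant, they are again oligomorphic.

**Token games.** In the game $Gk(q;p_1,\dots,p_k)$, Eve has a token at $q$ and Adam has tokens at $p_1,\dots,p_k$. In each round, Adam chooses a letter, Eve moves her token along a transition on that letter, and Adam then does so with each of his. A token *accepts* if its run is accepting. Eve wins if her token accepts or none of Adam's does. The tokens may lie in different automata over one alphabet. The 2-token game on an automaton with initial state $q_0$ is $G2(q_0;q_0,q_0)$.

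Strategies are arbitrary functions of the history. Since $\Gamma$ maps strategies to strategies, the relations that we define through games are invariant.

A *finite play* always consists of complete rounds. After a finite play consistent with a strategy $\sigma$, the remaining part of $\sigma$ is its *residual*. Acceptance ignores finite prefixes, so a residual of a winning strategy is winning from the position reached.

The next facts are standard; see [BK18] and [LP25, Lemma 5.1].

**Lemma 2.1.**

1. *Eve keeps winning if Adam's tokens are permuted, dropped, or confined to a subautomaton.*
2. *If Eve wins $Gk(q;p_1,\dots,p_k)$ and $Gl(p_1;r_1,\dots,r_l)$, then she wins from $(q;r_1,\dots,r_l,p_2,\dots,p_k)$.*
3. *If Eve wins $G1(q;p)$, then $L(p)\subseteq L(q)$, and for every resolver from $p$ there is one from $q$ that accepts at least the same words.*

*Proof.* Item 1 is clear. For item 2, Eve keeps a virtual token that starts at $p_1$. She moves it by the second strategy, and presents it to the first strategy as one of Adam's. For item 3, she plays against an accepting run, or against the run of the resolver. □

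This composition already deals with announced priorities.

**Lemma 2.2.** *If Eve wins $G2(q;q,q)$ with announced priority $c$ for every even $c$, then she wins $G2(q;q,q)$.*

*Proof.* Let $c_1,\dots,c_m$ be the even priorities. If there are none, no run is accepting and Eve wins. Otherwise, call Adam's tokens $t_0$ and $r$. Eve keeps tokens $t_1,\dots,t_m$, of which $t_m$ is her real one. She moves $t_l$ by a winning strategy for the announced priority $c_l$, with $t_{l-1}$ and $r$ as the first and second opposing tokens.

If $t_{l-1}$ accepts, so does $t_l$. If $r$ accepts with least recurring priority $c_l$, then $t_l$ accepts. So $t_m$ accepts whenever $t_0$ or $r$ does. □

## 3 Overview of Techniques

As in [LP25], we normalise the automaton and argue by induction on the number of priorities. The normal form is defined in Section 5. Informally, an automaton is *coherent* if Eve wins the token games from all positions that can arise, and *reduced* if no transition can be harmlessly deleted and no priority harmlessly lowered.

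**Theorem 3.1.** *Let $\mathcal A$ be an oligomorphic $[i,j]$ automaton in which Eve wins $G2(q_0;q_0,q_0)$. There is a reduced coherent $[i,j]$ automaton $\mathcal B$ containing $q_0$ such that, if $q_0$ is HD in $\mathcal B$, then it is HD in $\mathcal A$.*

Say that *two tokens suffice for $[i,j]$* if, in every oligomorphic $[i,j]$ automaton, each state $q$ for which Eve wins $G2(q;q,q)$ is HD.

**Theorem 3.2** (Even-to-odd step). *Let $K\ge2$. If two tokens suffice for $[2,K]$, then every state of a reduced coherent $[1,K]$ automaton is HD.*

**Theorem 3.3** (Odd-to-even step). *Let $K\ge1$. If two tokens suffice for $[1,K]$, then every state of a reduced coherent $[0,K]$ automaton is HD.*

Our normalisations adapt those of [LP25], which build on [KS15, AJP24]. We indicate this where each is used. The rest of the argument in [LP25] relies on finiteness in three places, and each needs a replacement.

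**Dense chains.** Both steps of [LP25] compare states by a transitive relation, roughly "Eve does at least as well from $x$ as Adam does from $y$". In a finite automaton, a long chain contains a state related to itself, and the induction hypothesis applies to that state.

In our setting there may be no such state. For instance, let a state $x\in\mathbb Q$ survive the letter $a\in\mathbb Q$ only by moving into the open interval $(a,x)$. Then Eve from $x$ can survive as long as Adam from $y$ exactly when $x>y$. We use instead that the powers of an invariant transitive relation stabilise. A long enough chain can therefore be made longer, and Eve can spend one link of it in every round (Section 6).

**Annotated letters.** The even-to-odd step of [LP25] uses as many tokens as there are states in a determinised automaton, and we have no such bound. We apply the induction hypothesis to a product automaton whose letters carry an annotation, and Eve computes the annotation online from a dense chain. Both of our steps work in this way.

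**Ranks of strategies.** The odd-to-even step of [LP25] uses ranks in a finite parity game built from a Zielonka tree. We give ordinal ranks directly to Eve's winning strategies (Section 8).

## 4 Applications and Concluding Remarks

*Proof of the equivalences in the Oligomorphic 2-Token Theorem.* A resolver that accepts the whole language wins all the games, so 1 implies 3. By Lemma 2.2, 3 implies 2.

To see that 2 implies 1, we show by induction on $j-i$ that two tokens suffice for $[i,j]$. If $i=j$, then all runs are accepting or none is, so every state is HD. Otherwise, shift the priorities by an even number so that $i\in\{0,1\}$, apply Theorem 3.1, and conclude by Theorem 3.2 or 3.3. □

The algorithmic consequences are proved in Section 9.

**Theorem 4.1.** *Deciding history-determinism is* **EXPTIME**-*complete for timed parity automata, whether or not time is required to diverge. It is also* **EXPTIME**-*complete for register parity automata over $(\mathbb N,=)$ or $(\mathbb Q,<)$, with guessing allowed. The numbers of clocks, registers, and priorities are part of the input.*

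**Theorem 4.2.** *For every fixed $\varepsilon>0$, history-determinism of a finite $[0,d]$ automaton with $m$ transitions can be decided in time $(2+\varepsilon)^d\,m^{O(1)}$.*

The bound in [LP25, Theorem 4.1] is $d\,(2^{3d}m^3)^{1+o(1)}$. Our gain is in the exponential factor; the degree of our polynomial depends on $\varepsilon$. The proof also recovers the NP upper bound. That bound is due to [LPS26], and we have not compared our route to it with theirs.

**Good-enough synthesis.** Suppose the environment supplies inputs, with their timestamps or data values, and the system answers each at once with an output from a finite set. A specification is *good-enough realisable* [AK20] if some strategy satisfies it on every input sequence on which it can be satisfied. Erasing the outputs from a deterministic specification gives an automaton that is HD exactly when such a strategy exists.

**Corollary 4.3.** *Good-enough realisability is in* **EXPTIME** *for deterministic timed parity automata, and for deterministic register parity automata over $(\mathbb N,=)$ or $(\mathbb Q,<)$.*

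**Limits of the theorem.** The automaton of Example 1 is finitely branching, so oligomorphicity cannot be dropped. Countable branching is needed too.

**Example 2.** *Let $Q=\Sigma=\mathbb R$, with transitions $x\xrightarrow{a:2}x$ for $a\ne x$, and $x\xrightarrow{a:1}y$ for all $x,a,y$. This automaton is oligomorphic under all permutations of $\mathbb R$. It accepts every word, since every word omits some real number. It is not HD, since Adam can always play Eve's current state.*

*In the 2-token game, Eve watches a token as in Example 1. She takes her priority 2 loop if it is available and she is at the watched token's state. Otherwise she jumps to that state. This strategy is winning.*

Our theorem does not cover automata with a stack.

**Open Problem 1.** *Does the 2-token game characterise history-determinism of visibly pushdown parity automata?*

## 5 Coherent and Reduced Automata

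### 5.1 Winning from everywhere

**Coherence.** An oligomorphic automaton is *coherent* if it carries an invariant equivalence relation $\sim$ on its states such that:

- **(C1)** if $q\sim p$, then all $a$-successors of $q$ and of $p$ are equivalent, for each letter $a$;
- **(C2)** if $q\sim p\sim r$, then Eve wins $G2(q;p,r)$.

By (C1), tokens that start at equivalent states stay at equivalent states. We use this and the next lemma freely.

**Lemma 5.1.** *In a coherent automaton, Eve wins $Gk$ from every tuple of equivalent states, and equivalent states have the same language. If there is a run from $q$ to $q'$ on $u$, then $L(q')=\{w\mid uw\in L(q)\}$.*

*Proof.* The first sentence follows from (C2) and Lemma 2.1. For the second, all states reached from $q$ on $u$ are equivalent, so they have the same language. □

The following pruning adapts [LP25, Lemma 5.4].

**Lemma 5.2.** *If Eve wins $G2(q_0;q_0,q_0)$ in an oligomorphic automaton $\mathcal A$, then $\mathcal A$ has a coherent subautomaton $\mathcal B$ that contains $q_0$ and satisfies $L(\mathcal B,q_0)=L(\mathcal A,q_0)$.*

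*Proof.* Games are played in $\mathcal A$ unless stated otherwise. The states of $\mathcal B$ are those $q$ for which Eve wins $G2(q;q,q)$. We keep a transition from $q$ to $q'$ on $a$ between such states if Eve wins $G1(q';q'')$ for every $a$-successor $q''$ of $q$ in $\mathcal A$. Both conditions are invariant.

Let $q$ be a state of $\mathcal B$. By Lemma 2.1, Eve has a winning strategy $\sigma$ in $G3(q;q,q,q)$. She wins $G1(q;q)$ by following $\sigma$ and pretending that Adam's last two tokens copy her moves.

Suppose this takes her from $p$ to $p'$ on $a$. The two pretended tokens are at $p$, so Adam could move them to any $a$-successors of $p$. The corresponding residuals of $\sigma$ show that Eve wins $G2(p';p',p')$, and that she wins $G1(p';p'')$ for every $a$-successor $p''$ of $p$. Thus she uses only transitions of $\mathcal B$. It follows that $\mathcal B$ is complete and that

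$$\text{Eve wins } G1((\mathcal B,q);(\mathcal A,q)). \tag{1}$$

In particular, $L(\mathcal B,q)=L(\mathcal A,q)$.

Put $q\sim p$ if Eve wins both $G1(q;p)$ and $G1(p;q)$. This is an invariant equivalence on the states of $\mathcal B$. Composing (1) with $G2(q;q,q)$, $G1(q;p)$, and $G1(q;r)$ gives (C2).

For (C1), let $q\sim p$, and let $q'$ and $p'$ be $a$-successors of $q$ and $p$ in $\mathcal B$. Eve's first move in $G1(q;p)$ gives an $a$-successor $q''$ of $q$ such that she wins $G1(q'';p')$. She wins $G1(q';q'')$ by the definition of $\mathcal B$, and so she wins $G1(q';p')$. By symmetry, $q'\sim p'$. □

### 5.2 Reduction

A coherent $[i,j]$ automaton is *reduced* if neither of the following operations applies to it.

- **Deletion.** Remove a nonempty invariant set $D$ of transitions, provided that for every state $q$, Eve can win $G1(q;q)$ without moving her own token along $D$.
- **Lowering.** Decrease the priorities on a nonempty invariant set of transitions, uniformly on each orbit and not below $i$, provided that this changes the acceptance of no run.

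*Proof of Theorem 3.1.* Apply Lemma 5.2, and then apply the two operations for as long as possible. Each strictly decreases the sum, over the finitely many orbits of transitions, of one plus the priority. So the process ends.

If $\mathcal B'$ arises from $\mathcal B$ by deletion, then $\mathcal B'$ is complete and Eve wins $G1((\mathcal B',q);(\mathcal B,q))$ for all $q$. By Lemma 2.1, $\mathcal B'$ is coherent with the same relation $\sim$, and its states keep their languages. Hence a state that is HD in $\mathcal B'$ is HD in $\mathcal B$. Lowering affects neither the languages, nor the winners of token games, nor history-determinism. □

## 6 Tracking Runs along Dense Chains

Fix an oligomorphic $[i,K]$ automaton $\mathcal A$ with $i\in\{0,1\}$. Let $\mathcal A^\bullet$ be the transition system on $Q\uplus\{\bullet\}$ obtained by redirecting all $i$-transitions to a sink $\bullet$ and forgetting priorities. Reaching $\bullet$ is a failure if $i=1$ and a success if $i=0$. Accordingly, call a pair $(x,y)$ *bad* if

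$$i=1\text{ and }x=\bullet\ne y,\qquad\text{or}\qquad i=0\text{ and }y=\bullet\neq x.$$

**Domination.** Write $x\sqsupseteq y$ if Eve can play the 1-token game in $\mathcal A^\bullet$, with her token at $x$ and Adam's at $y$, so that the position is not bad at the start or after any round.

The pairs that are not bad form a transitive relation. So $\sqsupseteq$ is transitive, by the composition used in Lemma 2.1. Eve's first move gives the following property.

> (★) If $x\sqsupseteq y$ and $a\in\Sigma$, then $x$ has an $a$-successor $x'$ such that $x'\sqsupseteq y'$ for all $a$-successors $y'$ of $y$.

Every relational power $\sqsupseteq^n$ with $n\ge1$ also satisfies (★), by applying (★) to each link of a chain. By transitivity, these powers form a decreasing sequence. They are invariant, so $\sqsupseteq^N$ equals $\sqsupseteq^{N+1}$ for some $N\geq 1$. We fix this $N$ and write $\gg$ for $\sqsupseteq^N$. Then

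$$x\gg y\quad\text{implies}\quad x\gg h\sqsupseteq y\ \text{ for some }h. \tag{2}$$

We use a single element $h$ to stand for the set of all $y$ with $h\sqsupseteq y$. Write $h\overset{a}{\leadsto}h'$ if, whenever $h\sqsupseteq y$ and $y'$ is an $a$-successor of $y$ in $\mathcal A^\bullet$, we have $h'\sqsupseteq y'$. This relation is invariant. It does not require $h'$ to be a successor of $h$.

**Lemma 6.1** (Tracking). *Let $s\gg p$. There is $h_0\sqsupseteq p$ such that, on reading any word $a_0a_1\dots$, Eve can construct online a run $s=x_0,x_1,\dots$ of $\mathcal A^\bullet$ and elements $h_1,h_2,\dots$ with*

$$x_n\gg h_n\quad\text{and}\quad h_n\overset{a_n}{\leadsto}h_{n+1}\qquad\text{for all }n\ge 0.$$

*In particular, $x_n\sqsupseteq h_n\sqsupseteq y$ for every $y$ reachable from $p$ on $a_0\dots a_{n-1}$ in $\mathcal A^\bullet$.*

*Proof.* We get $h_0$ from (2). Suppose $x_n\gg h_n$ and the next letter is $a$. By (2), there is $g$ with $x_n\gg g\sqsupseteq h_n$. By (★), $g$ has an $a$-successor $h_{n+1}$ that dominates every $a$-successor of $h_n$. By (★) for $\gg$, there is an $a$-successor $x_{n+1}$ of $x_n$ with $x_{n+1}\gg h_{n+1}$.

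Now let $h_n\sqsupseteq y$, and let $y'$ be an $a$-successor of $y$. By (★), some $a$-successor $z$ of $h_n$ satisfies $z\sqsupseteq y'$. Thus $h_{n+1}\sqsupseteq z\sqsupseteq y'$, which proves $h_n\overset{a}{\leadsto}h_{n+1}$. The last assertion follows by induction on $n$. □

## 7 From Even to Odd

In this section we prove Theorem 3.2. Let $\mathcal A$ be a reduced coherent $[1,K]$ automaton, and assume that two tokens suffice for $[2,K]$. Transitions and runs are *safe* if they avoid priority 1.

### 7.1 Shadowing a safe run

The first lemma is the 2-priority reduction of [LP25, Section 7.1], carried out on orbits.

**Lemma 7.1.** *Every nonempty finite safe run from a state $s$ extends to a safe run that contains a 2-transition and ends in the orbit of $s$.*

*Proof.* Consider the finite graph whose vertices are the orbits of states and whose edges are the orbits of safe transitions. By invariance, a path in this graph lifts to a safe run from any state in its first vertex.

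A run with finitely many 1-transitions eventually stays in one strongly connected component. So acceptance is unchanged if we give priority 1 to all edges between different components. It is also unchanged if we subtract 2 from all edges of a component that has no edge of priority 2.

Since $\mathcal A$ is reduced, every edge therefore lies in a component that has an edge of priority 2. The lemma follows. □

**Shadowing.** In a game $G3(q;s,p,r)$ from equivalent states, call Adam's first token the *guide*. A winning strategy for Eve is *cautious* if, in every finite play consistent with it, her run is safe whenever the guide's run is. We say that $q$ *shadows* $s$ if $q\sim s$ and Eve has a cautious strategy in $G3(q;s,p,r)$ for some $p,r\sim q$.

She then has a cautious strategy in $G3(q;s,p',r')$ for all $p',r'\sim q$, by composing with winning strategies for $G1(p;p')$ and $G1(r;r')$. She also has $q\sqsupseteq s$, by treating Adam's token as the guide.

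**Lemma 7.2.** *Every state is shadowed by some state.*

*Proof.* Suppose $s$ is not. By invariance, no state in its orbit is shadowed. Fix a winning strategy $\sigma$ for Eve in $G3(s;s,s,s)$. We construct a play consistent with $\sigma$.

Whenever the guide is in the orbit of $s$, the current residual of $\sigma$ is winning but cannot be cautious. So the play can be extended so that the guide stays safe and Eve takes a 1-transition. By Lemma 7.1, it can be extended further so that the guide stays safe, takes a 2-transition, and returns to the orbit of $s$.

Repeating this forever gives a play in which the guide accepts and Eve's token does not. This contradicts the choice of $\sigma$. □

We now use the induction hypothesis.

**Lemma 7.3.** *Let $q$ shadow $s$. Suppose Eve receives a word $w$ and a safe run from $s$ on $w$, one letter and one transition at a time. Then she can construct online a run from $q$ on $w$ that is accepting if $w\in L(q)$.*

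*Proof.* Define an automaton $\mathcal B$ over $\Sigma\times Q$. Its states are the pairs $(x,y)$ such that $x$ shadows $y$, together with a sink that has loops of priority 2.

Call the letter $(a,y')$ *legal* at $(x,y)$ if $\mathcal A$ has a safe transition from $y$ to $y'$ on $a$. An illegal letter leads to the sink with priority 2. On a legal letter, $\mathcal B$ has the transitions

$$(x,y)\xrightarrow{(a,y'):c}(x',y')\qquad\text{where }x\xrightarrow{a:c}x'\text{ is safe and }x'\text{ shadows }y'.$$

Consider a cautious strategy in $G3(x;y,x,x)$, and read the second components of letters as moves of the guide. On a legal letter, Eve's move is safe and the residual is again cautious. So, as long as the letters are legal, the strategy moves along transitions of $\mathcal B$. This has three consequences.

First, $\mathcal B$ is complete. It is therefore a countably branching oligomorphic $[2,K]$ automaton.

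Second, Eve wins the 2-token game from $(q,s)$ in $\mathcal B$. She plays the cautious strategy against the projections of Adam's runs. If an illegal letter occurs, her token enters the sink and accepts.

Third, a word $w\in L(q)$ annotated with a safe run from $s$ belongs to $L(\mathcal B,(q,s))$. To see this, play the cautious strategy against that safe run and an accepting run on $w$.

By the induction hypothesis, $(q,s)$ is HD in $\mathcal B$. Eve runs the corresponding resolver and projects its run to $\mathcal A$. □

### 7.2 Building the resolver

**Lemma 7.4.** *For each state $p$, there are a prefix-closed set $T_p\subseteq\Sigma^*$ and a resolver $\tau_p$ from $p$ such that:*

1. *$T_p$ contains every finite word that has a safe run from $p$;*
2. *$\tau_p$ accepts every word of $L(p)$ whose finite prefixes all lie in $T_p$.*

*Proof.* Applying Lemma 7.2 a total of $N+1$ times gives states $q\sim s\sim p$ such that $s\gg p$ and $q$ shadows $s$. Let $T_p$ be the set of finite words on which the run $x_0,x_1,\dots$ of Lemma 6.1 has not reached $\bullet$.

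If a word of length $n$ has a safe run from $p$ to $y$, then $x_n\sqsupseteq y\ne\bullet$, and so $x_n\ne\bullet$. This proves item 1.

While the input stays in $T_p$, the run $x_0,x_1,\dots$ is a safe run from $s$ that is constructed online. Supply it to Lemma 7.3, and move arbitrarily once the input leaves $T_p$. As $L(q)=L(p)$, this gives a resolver from $q$ that accepts the words in item 2. Since Eve wins $G1(p;q)$, Lemma 2.1 turns it into a resolver from $p$. □

It remains to combine these resolvers. The strategy below is a countable version of following the oldest safe run, as in [KS15, LP25]. It is the one step that needs countable branching.

*Proof of Theorem 3.2.* Fix a state $q_0$. For each finite word, fix an enumeration by $\mathbb N$, possibly with repetitions, of the states reachable from $q_0$ on it. On the input $a_0a_1\dots$, let $p_{n,k}$ be the $k$-th state for $a_0\dots a_{n-1}$. At time $n$, Eve starts a virtual token $(n,k)$ at $p_{n,k}$ for each $k$, and from then on moves it by $\tau_{p_{n,k}}$.

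The token $(n,k)$ is *alive* at time $m\ge n$ if $a_n\dots a_{m-1}\in T_{p_{n,k}}$. Each token is alive when it starts, and a token that dies stays dead.

Order $\mathbb N^2$ in order type $\omega$. At each time, Eve's *favourite* is the least token that is alive. She moves her real token by a winning strategy in $G1$ against the favourite, and starts a new such strategy whenever the favourite changes. This is possible because all the tokens are at equivalent states.

Suppose the input is in $L(q_0)$. An accepting run on it is safe from some point on, so by Lemma 7.4 some token never dies. Let $(n,k)$ be the least such token. Each of the finitely many smaller tokens eventually starts and dies. Hence $(n,k)$ is eventually the favourite forever.

The word $a_na_{n+1}\dots$ is in $L(p_{n,k})$ by Lemma 5.1, so this token accepts by Lemma 7.4. Therefore Eve's real token accepts. □

## 8 From Odd to Even

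In this section we prove Theorem 3.3. Let $\mathcal A$ be a reduced coherent $[0,K]$ automaton, and assume that two tokens suffice for $[1,K]$.

### 8.1 Plans and their ranks

**Plans.** A *plan at $q$* is a tuple $\pi=(q,s,p,\sigma)$, where $q\sim s\sim p$ and $\sigma$ is a winning strategy for Eve in $G2(q;s,p)$. We again call Adam's first token the *guide*. Every state has a plan. A finite play consistent with $\sigma$ leads from $\pi$ to a residual plan. Such a play is *quiet* if Eve's token takes no 0-transition in it.

**Ranks.** Write $\pi\rhd\pi'$ if $\pi'$ is reached from $\pi$ by a quiet play in which Eve's token takes a 1-transition and the guide takes a 0-transition. An infinite $\rhd$-chain would give a play, consistent with a winning strategy, in which the guide accepts and Eve's token does not. So there is no such chain, and we can define ordinals

$$\operatorname{rank}(\pi)=\sup\{\operatorname{rank}(\pi')+1\mid\pi\rhd\pi'\},\qquad \operatorname{opt}(q)=\min\{\operatorname{rank}(\pi)\mid \pi\text{ is a plan at }q\}.$$

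A plan that attains this minimum is *optimal*. The group acts on plans and preserves $\rhd$, so $\operatorname{opt}$ is constant on orbits. If a quiet play leads from $\pi$ to $\pi'$, then $\pi'\rhd\pi''$ implies $\pi\rhd\pi''$. Hence quiet plays do not increase the rank.

**Following a plan.** Suppose that in a 1-token game Eve's token is at $q$ and Adam's is at $r\sim q$. Eve *follows* the plan $(q,s,p,\sigma)$ by keeping two virtual tokens. She moves the guide from $s$ arbitrarily, moves the token from $p$ by a winning strategy for $G1(p;r)$, and moves her own token by $\sigma$.

After each round, her current plan is the residual one, unless she *switches* to another plan at her current state. She wins every play in which she switches finitely often. She also wins every play in which she takes infinitely many 0-transitions.

The next two lemmas correspond to the rank-reduction and the branch-separation of [LP25, Section 9].

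**Lemma 8.1.** *If $q\xrightarrow{a:c}q'$ and $c>0$, then $\operatorname{opt}(q')=\operatorname{opt}(q)$.*

*Proof.* Let $D$ be the set of transitions of positive priority along which $\operatorname{opt}$ strictly increases. In the 1-token game from any state, let Eve follow an optimal plan, and switch to an optimal one whenever the residual is not optimal.

Suppose she moves with positive priority from $q$, with the optimal plan $\pi$, to $q'$, with the residual $\pi'$. Then

$$\operatorname{opt}(q')\le\operatorname{rank}(\pi')\le\operatorname{rank}(\pi)=\operatorname{opt}(q),$$

and the first inequality is strict if she switches. So she avoids $D$. If she takes finitely many 0-transitions, then she switches finitely often, as ordinals cannot decrease forever. Thus she wins. Since $\mathcal A$ is reduced, $D$ is empty.

Consequently, a run with finitely many 0-transitions has finitely many transitions along which $\operatorname{opt}$ strictly decreases. Giving priority 0 to all transitions of this kind thus changes the acceptance of no run. Since $\mathcal A$ is reduced, they have priority 0 already. □

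Call a plan *clean* if Eve's token takes no 1-transition in any quiet play from it. Let $X$ be the set of states that have a clean plan. This set is invariant.

**Lemma 8.2.** *Every transition with target in $X$ has priority 0.*

*Proof.* Let $D$ consist of the transitions with source in $X$ that either have priority 1, or have positive priority and leave $X$. Let Eve follow a plan, and switch to a clean one whenever she is in $X$ and her plan is not clean.

Under a clean plan, a move of positive priority has priority at least 2 and leaves a clean residual, so it ends in $X$. Hence Eve avoids $D$, and she takes a 0-transition between any two switches. Thus she wins, and $D$ is empty.

It follows that a run with finitely many 0-transitions eventually stays inside $X$ or eventually stays outside $X$. Now subtract 2 from each positive priority on a transition within $X$, and give priority 0 to each transition that enters $X$ from outside. This changes the acceptance of no run. Since $\mathcal A$ is reduced, it changes no priority, which proves the lemma. □

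**Lemma 8.3.** *Let $\pi=(q,s,p,\sigma)$ be optimal. Then the guide takes no 0-transition in any quiet play from $\pi$. In particular, $q\sqsupseteq s$.*

*Proof.* Suppose the guide takes a 0-transition in a quiet play from $\pi$. Eve's last transition in this play has positive priority, so by Lemma 8.2 the residual plan is not clean. We can therefore extend the play to a quiet one in which she takes a 1-transition.

This leads to a plan $\pi'$ at some state $q'$ with $\pi\rhd\pi'$. Hence $\operatorname{opt}(q')\le\operatorname{rank}(\pi')<\operatorname{opt}(q)$, contradicting Lemma 8.1.

For the last assertion, Eve plays $\sigma$ with Adam's token as the guide until she reaches $\bullet$. □

### 8.2 Building the resolver

**Lemma 8.4.** *From each state $q$, there is a resolver whose run on every word of $L(q)$ is accepting or contains a 0-transition.*

*Proof.* Let $(q,s,p,\sigma)$ be an optimal plan. Applying Lemma 8.3 a total of $N$ times, starting with an optimal plan at $s$, gives a state $r\sim s$ with $s\gg r$. Take $h_0\sqsupseteq r$ from Lemma 6.1. Since $s\sqsupseteq h_0$ and $s\ne\bullet$, we have $h_0\ne\bullet$.

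Define an automaton $\mathcal B$ over $\Sigma\times Q$. Its states are the pairs $(y,h)\in Q\times Q$ with $h\sqsupseteq y$, together with a sink that has loops of priority 1.

Call the letter $(a,h')$ *legal* at $(y,h)$ if $h\overset{a}{\leadsto}h'$. An illegal letter leads to the sink with priority 1. On a legal letter, $\mathcal B$ has the transitions

$$(y,h)\xrightarrow{(a,h'):c}(y',h')\qquad\text{for all }y\xrightarrow{a:c}y'\text{ in }\mathcal A.$$

Here $h'$ dominates all $a$-successors of $y$ in $\mathcal A^\bullet$. It does not dominate $\bullet$, because $h'\ne\bullet$. So $c>0$, and $(y',h')$ is indeed a state. Thus $\mathcal B$ is a complete, countably branching, oligomorphic $[1,K]$ automaton.

Legality depends only on the annotated word. If all its letters are legal, the runs of $\mathcal B$ from $(r,h_0)$ are exactly the runs of $\mathcal A$ from $r$, with annotations added. Otherwise all runs are rejecting. So a winning strategy for $G2(r;r,r)$ in $\mathcal A$ also wins the 2-token game from $(r,h_0)$ in $\mathcal B$. By the induction hypothesis, some resolver $\tau$ accepts all of $L(\mathcal B,(r,h_0))$.

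On the input $w=a_0a_1\dots$, Eve computes $x_n$ and $h_n$ by Lemma 6.1, and moves four tokens in $\mathcal A$.

1. The guide starts at $s$ and follows $x_0,x_1,\dots$. If this run enters $\bullet$, the guide takes a corresponding 0-transition and afterwards moves arbitrarily.
2. The second token starts at $r$. It follows $\tau$ on $(a_0,h_1)(a_1,h_2)\dots$ while the annotations differ from $\bullet$, and afterwards moves arbitrarily.
3. The third token starts at $p$, and plays a winning strategy for $G1(p;r)$ against the second.
4. Her real token starts at $q$, and plays $\sigma$ against the guide and the third token.

Suppose $w\in L(q)$ and her real token takes no 0-transition. By Lemma 8.3, neither does the guide. So $x_n\ne\bullet$ for all $n$, and $x_n\sqsupseteq h_n$ gives $h_n\ne\bullet$. All letters of the annotated word are therefore legal.

As $w\in L(q)=L(r)$, the annotated word is in $L(\mathcal B,(r,h_0))$. So the second token accepts. Hence the third token accepts, and so does her real token. □

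*Proof of Theorem 3.3.* From a state $q_0$, Eve uses the resolver of Lemma 8.4. After each 0-transition, she restarts with the resolver of her current state. If she restarts infinitely often, her run is accepting.

Otherwise, let $q$ be the state at which the last resolver starts. If the input is in $L(q_0)$, then its remaining suffix is in $L(q)$ by Lemma 5.1. Her run on that suffix has no 0-transition, so it is accepting by Lemma 8.4. □

## 9 Solving the Token Games

### 9.1 Timed and register automata

**Register automata.** Let $\mathbb D$ be $(\mathbb N,=)$ or $(\mathbb Q,<)$. A register automaton has finitely many locations, and finitely many registers with given initial values in $\mathbb D$. A letter consists of a label from a finite set and a value in $\mathbb D$. Each rule has a source, a target, a label, a priority, and a quantifier-free guard relating the old register values, the input value, and the new register values. Missing transitions lead to a rejecting sink.

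The configurations form a countable automaton. It is oligomorphic under the automorphisms of $\mathbb D$, since the orbit of a tuple of values is determined by its equality type or order type.

**Timed automata.** We use the model of [BHL+24], with priorities on transitions. Guards are Boolean combinations of comparisons of clocks, and of differences of clocks, with natural numbers written in binary. The following encoding is a variant of the known correspondence between clocks and ordered registers [FHL16].

Let $M$ be the largest constant, and put $\operatorname{cap}(n)=\min(n,M+2)$. A configuration at time $t$ is encoded by:

- its location, and the fractional part $\theta$ of $t$;
- for each clock $x$, last reset at time $t_x$, the fractional part $\theta_x$ of $t_x$ and the number $n_x=\operatorname{cap}(\lfloor t\rfloor-\lfloor t_x\rfloor)$;
- the truth values of the comparisons of clock differences that occur in guards.

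A next event $a$ at time $t'$ is encoded by the letter $(a,n,\theta')$, where $n=\operatorname{cap}(\lfloor t'\rfloor-\lfloor t\rfloor)$ and $\theta'$ is the fractional part of $t'$. A letter with $n=0$ and $\theta'<\theta$ encodes no event, and leads to a rejecting sink.

On any other letter, $n_x$ first becomes $\operatorname{cap}(n_x+n)$. The value of $x$ is then $n_x+\theta'-\theta_x$ if $n_x\le M+1$, and exceeds $M$ otherwise. So its comparisons with constants are determined by $n_x$ and the order of $\theta'$ and $\theta_x$. Resetting $x$ sets $n_x=0$ and $\theta_x=\theta'$. A difference of clocks changes only when one of the two is reset, and its comparisons then reduce to those of a single clock.

The encoded automaton is finitely branching. It is oligomorphic under the increasing bijections of $[0,1)$: an orbit is determined by the discrete data and the order type of the fractional parts together with $0$.

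A timed word can be encoded letter by letter. Conversely, a word in which every letter encodes an event can be decoded letter by letter, by taking $\lfloor t'\rfloor=\lfloor t\rfloor+n$. A timed word and its encoding admit the same sequences of rules. So resolvers transfer in both directions, and the timed automaton is HD exactly when its encoding is.

Time diverges exactly when infinitely many letters have $n\ge1$. If divergence is required, we also store the least priority seen since the last such letter, and emit it at the next one. All other transitions get an odd priority larger than the original ones. A run is then accepting exactly when it was accepting before and time diverges.

*Proof of Theorem 4.1.* For the upper bound, the equivalences proved in Section 4 show that it suffices to solve the 2-token game on the automata above. The group acts on the positions of this game, preserving moves and priorities. Plays can thus be projected to orbits and lifted back move by move, so the quotient game has the same winner.

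An orbit of positions or of moves is described by polynomially many bits. The quotient can therefore be built in exponential time, by enumerating the discrete data and the equality or order types.

We may assume that the largest priority $d$ is linear in the size of the input. The winning condition is a Muller condition on the $3(d+1)$ pairs of a token and a priority. Latest appearance records [GH82] turn the game into a parity game with exponentially many vertices, say $V$, and $O(d)$ priorities. This can be solved in time $V^{O(d)}$, which is exponential.

For the lower bound, we adapt the idea of reducing games to history-determinism from [KS15]. Let $\mathcal S$ be a safety automaton, that is, one whose runs are accepting unless they reach a rejecting sink. In its *survival game*, Adam picks letters, Eve picks transitions, and Eve must avoid that sink.

Add two steps in front of $\mathcal S$. On the first letter, the automaton guesses the label of the second, among at least two labels. A correct guess leads to an accepting sink, and a wrong guess leads to the initial configuration of $\mathcal S$. The new automaton accepts all words, and Adam can always make Eve's guess wrong. So it is HD exactly when Eve wins the survival game. It remains to show that survival games are EXPTIME-hard.

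For timed automata, we use countdown games, which are EXPTIME-complete [JLS08]. Such a game has a finite graph with positive integer weights, a start vertex, and a target $C$, with numbers in binary. In each round, the first player picks the weight of an outgoing edge, and the second picks an outgoing edge of that weight. The first player wins if the total weight reaches exactly $C$.

Use one clock $x$ for the total time and one clock $y$ that is reset at each event. If $x<C$, the automaton can follow any outgoing edge of weight $y$. If $x=C$ and there is such an edge, it enters the rejecting sink. In all other cases it enters an accepting sink. Adam wins the survival game exactly when the first player wins the countdown game.

For register automata, we use acceptance by alternating Turing machines in polynomial space, which is EXPTIME-complete [CKS81]. Two registers hold distinct values that represent the bits, and one register represents each tape cell. The location stores the control state and the head position. Labels resolve existential choices, and nondeterminism resolves universal ones. Accepting configurations lead to the rejecting sink, and rejecting ones to an accepting sink. Adam wins the survival game exactly when the machine accepts. □

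### 9.2 Finite automata

The benefit of an announced priority is that Adam's two acceptance conditions can be merged with little memory. The construction is an index appearance record in which only one pair moves.

**Lemma 9.1.** *Let $c\in[0,d]$ be even. There is a deterministic transducer with $O(d)$ states that reads pairs $(x_n,y_n)\in[0,d]^2$ and outputs $z_n\in[0,d+3]$, such that $\liminf z_n$ is even if and only if $\liminf x_n$ is even or $\liminf y_n=c$.*

*Proof.* Let $D$ be the least odd number above $d$. The states are the odd numbers $k\le D$, and $D$ is initial. On $(x,y)$, the output is $x$ if $x<k$. Otherwise it is $k$, $k+1$, or $x+2$, according to whether $y<c$, $y=c$, or $y>c$. The next state is $D$ if $y<c$. Otherwise it is $x$ if $x$ is odd and below $k$, and $k$ if not. Let $e=\liminf x_n$.

Suppose $y_n<c$ infinitely often. Eventually the state and the outputs are at least $e$. After each late return to $D$, the state stays above $e$ until the next input with $x=e$, and that input outputs $e$. So $\liminf z_n=e$, as required.

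Otherwise, the state is eventually a constant $k$, and from then on no odd $x<k$ occurs. If $e<k$, then $e$ is even and $\liminf z_n=e$. If $e\ge k$, the outputs are eventually $k+1$ when $y=c$, and $x+2\ge k+2$ otherwise. The claim holds in both cases. □

Take the product of this transducer with the 2-token game with announced priority $c$. The result is a game of polynomial size in which Eve's objective is a disjunction of two parity conditions. This is a Rabin objective, so if Eve wins, she wins with a positional strategy [Eme85]. Such a strategy can be checked in polynomial time. Guessing one for each even $c$ gives the NP bound of [LPS26].

For a deterministic algorithm, we use separating automata [BC18] with the recursion of universal trees [JL17]. Related constructions for Rabin and Emerson–Lei games appear in [MST24, HJP26].

Add 2 to Eve's priorities and 1 to the outputs of the transducer. Each round then has a colour $(x,y)\in[1,e]^2$, where $e\le d+5$ is even. Eve wins if the sequence of colours is *good*, meaning that one of its two coordinates has an even $\liminf$. A *monitor* is a deterministic finite automaton over colours that may *fail* on reading a colour.

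**Lemma 9.2.** *Let $n$ have $\ell$ binary digits. There is a monitor with at most $2^{\ell+e}\binom{\ell+e}{\ell}$ states such that:*

1. *every infinite sequence on which it does not fail is good;*
2. *it fails on no path of any graph with at most $n$ vertices whose infinite paths are all good.*

*Proof.* For odd $u,v\le e+1$, we build a monitor $M(n,u,v)$ that satisfies item 1, and satisfies item 2 for graphs with colours in $[u,e]\times[v,e]$. The required monitor is $M(n,1,1)$. If $u$ or $v$ equals $e+1$, such graphs have no edges, and a single state that always fails suffices.

Otherwise, let $M_1$ fail when $x\le u$, restart when $x=u+1$, and otherwise run $M(n,u+2,v)$. Define $M_2$ symmetrically from $y$ and $M(n,u,v+2)$. The monitor $M(n,u,v)$ runs

$$M(\lfloor n/2\rfloor,u,v),\qquad M_1,\qquad M_2,\qquad M(\lfloor n/2\rfloor,u,v)$$

in sequence, omitting the first and last if $n=1$. Each starts after the colour on which the previous one fails, and the whole fails when the last one does.

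Item 1 follows by induction. Indeed, a sequence on which $M_1$ does not fail either has $\liminf x=u+1$, or has a suffix on which $M(n,u+2,v)$ does not fail. The case of $M_2$ is symmetric.

For item 2, order the strongly connected components of the graph topologically. Choose a component $C$ with at most $n/2$ vertices before it and at most $n/2$ after it. Since all infinite paths are good, $C$ has no edge with $x=u$ or no edge with $y=v$. So, by induction, one of $M_1$ and $M_2$ fails on no path inside $C$.

Along any path, the first monitor cannot fail before the path leaves the vertices preceding $C$. The middle two cannot both fail before the path is beyond $C$. The last monitor then never fails.

Finally, put $k=e+1-(u+v)/2$. The number of states satisfies $f(\ell,k)\le2f(\ell-1,k)+2f(\ell,k-1)$, and is at most 1 in the base cases. Hence $f(\ell,k)\le2^{\ell+k}\binom{\ell+k}{\ell}$. For $u=v=1$ we have $k=e$. □

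*Proof of Theorem 4.2.* By the Oligomorphic 2-Token Theorem, it suffices to solve the above game for each even $c$. We may assume $d=O(m)$, so the game has $n=m^{O(1)}$ positions.

Eve wins it exactly when she can prevent the monitor of Lemma 9.2 from failing. One direction is item 1. For the other, apply item 2 to the graph whose edges are the reachable rounds consistent with a positional winning strategy.

Preventing failure is a safety game on the product with the monitor, and can be solved in time linear in its size. For $\delta=\varepsilon/2$, the binomial theorem gives $\binom{\ell+e}{\ell}\le(1+\delta)^{\ell+e}\delta^{-\ell}$. So the monitor has at most

$$(2+\varepsilon)^{e}\left(\frac{2+\varepsilon}{\delta}\right)^{\ell}=(2+\varepsilon)^d\,m^{O(1)}$$

states, which proves the bound. □

## References

- [AD94] R. Alur, D. Dill. A theory of timed automata. *Theoretical Computer Science*, 1994.
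- [AJP24] R. Acharya, M. Jurdziński, K. Prakash. Lookahead games and efficient determinisation of history-deterministic Büchi automata. ICALP 2024.
- [AK20] S. Almagor, O. Kupferman. Good-enough synthesis. CAV 2020.
- [BC18] M. Bojańczyk, W. Czerwiński. *An Automata Toolbox*. Lecture notes, 2018.
- [BHL+24] S. Bose, T. A. Henzinger, K. Lehtinen, S. Schewe, P. Totzke. History-deterministic timed automata. *Logical Methods in Computer Science* 20(4), 2024.
- [BK18] M. Bagnol, D. Kuperberg. Büchi good-for-games automata are efficiently recognizable. FSTTCS 2018.
- [BKL14] M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *Logical Methods in Computer Science*, 2014.
- [BKLS20] U. Boker, D. Kuperberg, K. Lehtinen, M. Skrzypczak. On succinctness and recognisability of alternating good-for-games automata. Preprint, 2020.
- [CKS81] A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *Journal of the ACM*, 1981.
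- [Eme85] E. A. Emerson. Automata, tableaux, and temporal logics. Logics of Programs, 1985.
- [FHL16] D. Figueira, P. Hofman, S. Lasota. Relating timed and register automata. *Mathematical Structures in Computer Science*, 2016.
- [GH82] Y. Gurevich, L. Harrington. Trees, automata, and games. STOC 1982.
- [HJP26] D. Hausmann, M. Jurdziński, N. Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.
- [HP06] T. A. Henzinger, N. Piterman. Solving games without determinization. CSL 2006.
- [JL17] M. Jurdziński, R. Lazić. Succinct progress measures for solving parity games. LICS 2017.
- [JLS08] M. Jurdziński, F. Laroussinie, J. Sproston. Model checking probabilistic timed automata with one or two clocks. *Logical Methods in Computer Science*, 2008.
- [KF94] M. Kaminski, N. Francez. Finite-memory automata. *Theoretical Computer Science*, 1994.
- [KS15] D. Kuperberg, M. Skrzypczak. On determinisation of good-for-games automata. ICALP 2015.
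- [LP25] K. Lehtinen, K. Prakash. The 2-token theorem: recognising history-deterministic parity automata efficiently. STOC 2025. Numbering follows arXiv:2503.24244.
- [LPS26] K. Lehtinen, K. Prakash, M. Skrzypczak. Checking history determinism for parity automata is in NP. LICS 2026.
- [MST24] R. Majumdar, I. Sağlam, K. S. Thejaswini. Rabin games and colourful universal trees. TACAS 2024.
- [Pra24] K. Prakash. Checking history-determinism is NP-hard for parity automata. FoSSaCS 2024.
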